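\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hypercyclic subspaces of Fr\'echet space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We characterize the operators on a real or complex Fr\'echet space that have a hypercyclic subspace. This problem was open even for weakly mixing operators. If the space has a continuous norm, then a hypercyclic operator has a hypercyclic subspace if and only if it has a recurrent subspace, and if and only if it fails an expansion condition due to Menet. This answers questions of Menet and of L\'opez-Mart\'{\i}nez. On spaces without a continuous norm there is exactly one further source of hypercyclic subspaces. As an application we show that every upper frequently hypercyclic Banach space operator with a recurrent subspace has an upper frequently hypercyclic subspace.
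\end{abstract}

\section{Introduction}

A \textit{hypercyclic subspace} for an operator is a closed infinite-dimensional subspace whose non-zero vectors all have dense orbits. The first examples were found in spaces of holomorphic functions by Bernal and Montes \cite{BeMo95}, and Montes \cite{Mon96} showed that a hypercyclic operator need not have one. Gonz\'alez, Le\'on and Montes \cite{GLM00} then proved that a weakly mixing operator on a complex Banach space has a hypercyclic subspace exactly when its essential spectrum meets the closed unit disk. Very recently Barbosa \cite{Bar26} replaced weak mixing by hypercyclicity in this theorem; see \cite[Question 7]{Gil20} for the problem and \cite{SaSt25} for earlier partial results.

On Fr\'echet spaces, where the subject began, the essential spectrum is not available. Even the case of the differentiation operator on $H(\C)$ was only decided in 2010, by Shkarin \cite{Shk10}. There are sufficient conditions for existence and for non-existence, see \cite{BMP04}, \cite{Pet06}, \cite{Men13}, \cite{Men14}, and Menet \cite{Men15a} has a characterization under the Frequent Hypercyclicity Criterion. But no characterization has been known in general, or even for weakly mixing operators on spaces with a continuous norm; see \cite[Remark 2.4]{Men14} and \cite[Section 7.2]{Lop24}. Our purpose is to give one that holds for all operators on all Fr\'echet spaces.

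Our results have a parallel in the work of Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris \cite{BGLP}. Their guiding idea is that a strong form of hypercyclicity splits into plain hypercyclicity and the matching form of recurrence. They apply it to the frequency with which a single orbit returns. We will show that it also governs closed subspaces. The matching notion is here that of a \textit{recurrent subspace} \cite{Lop24}: a closed infinite-dimensional subspace in which each vector $y$ is the limit of some subsequence of $(T^ny)_n$.

In all that follows, $X$ is a separable infinite-dimensional Fr\'echet space over $\K=\R$ or $\C$, and $T\in L(X)$ is a continuous linear operator. Seminorms on Fr\'echet spaces are always understood to be continuous. We fix an increasing sequence $(p_j)_{j\geq1}$ of seminorms on $X$ such that every seminorm is dominated by one of them. For a seminorm $p$ and $N\geq 0$ we write
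\[
p^{[N]}(y)=\max_{0\leq n\leq N}p(T^ny).
\]
A closed subspace of finite codimension will be called \textit{cofinite}. The following condition is the one in Menet's non-existence criterion \cite[Theorem 2.2, Corollary 2.3]{Men14}; only the name is ours.

\begin{definition}\label{d-exp}
The operator $T$ is \textit{essentially expanding} if there is a seminorm $p$ with the following property: for every seminorm $q$ there are $n\geq 1$ and a cofinite subspace $E$ such that
\[
p(T^ny)\geq q(y)\quad\text{for all } y\in E.
\]
\end{definition}

Section \ref{s-exp} recalls why essential expansion is an obstruction. Section \ref{s-slow} contains the main new step: when the obstruction is absent, there are vectors whose orbits can be controlled for a long time in many seminorms at once. In Section \ref{s-main} we deduce that, on a space with a continuous norm, a hypercyclic operator has a hypercyclic subspace if and only if it has a recurrent subspace, and if and only if it is not essentially expanding (Theorem \ref{t-main}). The characterization on arbitrary Fr\'echet spaces is completed in Section \ref{s-nonorm} (Theorem \ref{t-general}). Section \ref{s-freq} treats $\mathcal F$-hypercyclic subspaces on Banach spaces and ends with an open problem, Question \ref{q-upper}.

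Background on linear dynamics can be found in \cite{BaMa09} and \cite{GrPe11}. We will use the theorem of Herrero, Bourdon and B\`es, see \cite[Theorems 2.54 and 2.55]{GrPe11}: if $x$ is hypercyclic for $T$ and $P\in\K[z]$ is non-zero, then $P(T)$ has dense range and $P(T)x$ is hypercyclic.

\section{Essential expansion and escaping orbits}\label{s-exp}

Finite intersections of cofinite subspaces, and their preimages under operators, are cofinite. A cofinite subspace meets every infinite-dimensional subspace non-trivially. We need three more standard facts.
\begin{itemize}
\item[(C1)] For $u\in X$ and a seminorm $r$ there is a cofinite subspace $E$ such that $r(u)\leq r(u+v)$ for all $v\in E$.
\item[(C2)] For a finite-dimensional subspace $F$, a seminorm $r$ and $\eps>0$ there is a cofinite subspace $E$ such that $r(u)\leq(1+\eps)r(u+v)$ for all $u\in F$, $v\in E$.
\item[(C3)] If $L$ is a dense subspace and $E$ is cofinite, then $L\cap E$ is dense in $E$.
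\end{itemize}
The first comes from the Hahn--Banach theorem, and the second is Mazur's lemma, see \cite[Lemma 10.39]{GrPe11}. For the third, project onto $E$ along a complement contained in $L$.

Both results of this section are due to Menet \cite[Theorems 2.2 and 1.13]{Men14}, up to their formulation. We include short proofs.

\begin{lemma}\label{l-equiv}
The following statements are equivalent:
\begin{itemize}
\item[\rm (a)] $T$ is essentially expanding;
\item[\rm (b)] there is a seminorm $p$ such that every seminorm $q$ satisfies $q\leq p^{[N]}$ on some cofinite subspace, for some $N\geq0$;
\item[\rm (c)] there is a seminorm $p$ such that, for every seminorm $q$ and every sufficiently large $n$, we have $q\leq p\circ T^n$ on some cofinite subspace.
\end{itemize}
\end{lemma}

\begin{proof}
Only (b) $\Rightarrow$ (c) needs an argument. Choose $N_0\geq1$ and a cofinite $E_0$ with $2p\leq p^{[N_0]}$ on $E_0$, and put $\tilde p=p^{[N_0]}$. For $y\in E_0$ we have $\tilde p(y)=\max_{1\leq n\leq N_0}p(T^ny)\leq\tilde p(Ty)$. Now let $q\leq p^{[N]}$ on a cofinite $E$, and let $n\geq N$. If $y\in E\cap\bigcap_{0\leq m<n}T^{-m}(E_0)$, then $\tilde p(T^my)$ is non-decreasing for $0\leq m\leq n$, and so $q(y)\leq\tilde p(T^ny)$.
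\end{proof}

We call $y\in X$ \textit{escaping} if $p(T^ny)\to\infty$ for some seminorm $p$. An escaping vector is not recurrent, and hence not hypercyclic.

\begin{lemma}\label{l-escape}
If $T$ is essentially expanding, then every closed infinite-dimensional subspace $M$ that admits a continuous norm contains an escaping vector.
\end{lemma}

\begin{proof}
Let $q$ be a seminorm on $X$ that is a norm on $M$, and put $q_k=q+p_k$. By Lemma \ref{l-equiv}(c) there are a seminorm $p$, integers $n_1<n_2<\ldots$ and cofinite subspaces $E_k$ such that
\[
p(T^ny)\geq k^3q_k(y)\quad\text{for } y\in E_k,\ n_k\leq n<n_{k+1}.
\]
By (C1) we can choose recursively $y_k\in M\cap E_k$ with $q_k(y_k)=k^{-2}$ so that the sums $s_0=0$, $s_k=y_1+\ldots+y_k$ satisfy $p(T^ns_{k-1})\leq p(T^ns_k)$ for all $n<n_{k+1}$. The series $y=\sum_ky_k$ converges in $M$. If $n_k\leq n<n_{k+1}$, then $(p(T^ns_l))_{l\geq k-1}$ is non-decreasing, whence
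\[
k\leq p(T^ny_k)\leq p(T^ns_{k-1})+p(T^ns_k)\leq2p(T^ny).\qedhere
\]
\end{proof}

\section{Slow vectors and finite pieces of orbits}\label{s-slow}

If $T$ is not essentially expanding then, for each single seminorm, there are vectors whose orbits grow slowly for a long time. Two difficulties remain. The vectors depend on the seminorm, and a bound for each vector gives no bound for infinite linear combinations. The next lemma removes both. It takes over the role that approximate eigenvectors play in \cite{GLM00}.

\begin{lemma}\label{l-slow}
Suppose that $T$ is not essentially expanding. Then there are an equicontinuous sequence $(S_n)_{n\geq0}$ in $L(X)$ and seminorms $q_i$, $i\geq1$, with the following property. For any $N\geq1$, $\eps>0$ and any cofinite subspace $E$ there is some $y\in E$ such that
\begin{equation}\label{e-slow}
p_i(T^ny-S_ny)<\eps\, q_i(y)\quad\text{for } 1\leq i\leq N,\ 0\leq n\leq N.
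\end{equation}
\end{lemma}

\begin{proof}
Call a seminorm $p$ \textit{generating} if for every seminorm $r$ there are $C>0$ and $N\geq0$ such that $r\leq Cp^{[N]}$ on some cofinite subspace.

\textit{Case 1: no seminorm is generating.} Then for each $i$ there is a seminorm $q_i$ such that, for any $C$ and $N$, every cofinite subspace contains some $y$ with $Cp_i^{[N]}(y)<q_i(y)$. By scaling we can make $p_i^{[N]}(y)$ as small and, at the same time, $q_i(y)$ as large as we wish.

Fix $N$, $\eps$ and $E$. With the help of (C1) choose successively $y_1,\ldots,y_N\in E$ such that, with $s_0=0$ and $s_i=y_1+\ldots+y_i$,
\[
p_i^{[N]}(y_i)<2^{-i},\qquad q_i(y_i)>\tfrac2\eps\big(1+p_i^{[N]}(s_{i-1})\big),
\]
and $q_l(s_{i-1})\leq q_l(s_i)$ for $l=1,\ldots,N$. Put $y=s_N$. For $i\leq N$ we get
\begin{align*}
p_i^{[N]}(y)&\leq p_i^{[N]}(s_{i-1})+\sum_{l=i}^Np_l^{[N]}(y_l)<p_i^{[N]}(s_{i-1})+1\\
&<\tfrac\eps2q_i(y_i)\leq\tfrac\eps2\big(q_i(s_{i-1})+q_i(s_i)\big)\leq\eps q_i(y).
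\end{align*}
This is \eqref{e-slow} with $S_n=0$.

\textit{Case 2: some seminorm $p$ is generating.} Since condition (b) of Lemma \ref{l-equiv} fails, there is a seminorm $q$ such that, for every pair $\alpha=(N,E)$ with $N\geq0$ and $E$ cofinite, we can choose
\[
y_\alpha\in E\quad\text{with}\quad p^{[N]}(y_\alpha)<q(y_\alpha)=1.
\]
The pairs $\alpha$ are directed by letting $N$ increase and $E$ decrease. For $P\in\K[z]$ define
\[
\|P\|=\sup_{m\geq0}\,\limsup_\alpha\, p\big(T^mP(T)y_\alpha\big).
\]
This is a seminorm on $\K[z]$; it is finite because $\|z^n\|\leq1$ for all $n$. Clearly $\|zP\|\leq\|P\|$. Moreover, $q\leq Cp^{[N]}$ on a cofinite subspace for some $C$ and $N$, so that $\|1\|\geq1/C$.

Hence multiplication by $z$ induces a contraction $A$ on a non-zero Banach space, the Hausdorff completion of $(\K[z],\|\cdot\|)$. Let $\lambda$ be a boundary point of the spectrum of $A$, or of its complexification if $\K=\R$. Then $|\lambda|\leq1$, and $\lambda$ is an approximate eigenvalue. Put $R(z)=z-\lambda$ if $\lambda\in\K$, and $R(z)=(z-\lambda)(z-\overline\lambda)$ otherwise. In both cases $R\in\K[z]$, and $R(A)$ is not bounded below.

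We claim that, for every seminorm $r$ and every cofinite $E$,
\begin{equation}\label{e-eigen}
\text{there is some } y\in E\text{ with } r(R(T)y)<p(y).
\end{equation}
Indeed, choose $C$, $N'$ and a cofinite $E'$ with $r\leq Cp^{[N']}$ on $E'$. There is a polynomial $P$ with $\|P\|>1$ and $\|RP\|<1/C$. Fix $m$ such that the vectors $v_\alpha=T^mP(T)y_\alpha$ satisfy $\limsup_\alpha p(v_\alpha)>1$. For all sufficiently large $\alpha$ we have
\[
v_\alpha\in E,\qquad R(T)v_\alpha\in E',\qquad p^{[N']}(R(T)v_\alpha)<1/C,
\]
and therefore $r(R(T)v_\alpha)<1$. One of these $\alpha$ also satisfies $p(v_\alpha)>1$, which proves \eqref{e-eigen}.

Write $z^n=Q_nR+R_n$ with $\deg R_n<\deg R$. The polynomial $R_n$ interpolates $z^n$ at the zeros of $R$, which are simple and lie in the closed unit disk. So the coefficients of the $R_n$ are bounded, and the operators $S_n=R_n(T)$ are equicontinuous. Since $T^n-S_n=Q_n(T)R(T)$, we obtain \eqref{e-slow} with $q_i=p$ by applying \eqref{e-eigen} to $r(v)=\eps^{-1}\max_{n\leq N}p_N(Q_n(T)v)$.
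\end{proof}

Condition \eqref{e-slow} involves only a finite piece of an orbit, so it is open. It can therefore be passed on to hypercyclic vectors, just as finite patterns of return times are in the proof of \cite[Theorem 2.1]{BGLP}. We combine this with Mazur's construction of basic sequences, in the Fr\'echet space form used in \cite{Pet06} and \cite{Men14}.

For a subspace $L$ let $\mathcal K(L)$ be the family of non-empty compact subsets of $L\setminus\{0\}$ whose span is finite-dimensional.

\begin{theorem}\label{t-approx}
Suppose that $T$ is not essentially expanding. Let $L$ be a dense subspace of $X$, $x\in L\setminus\{0\}$, and let $\nu:\mathcal K(L)\times\N\to\N_0$ be any function. Then there are sets $K_k\in\mathcal K(L)$, $k\geq1$, and a closed infinite-dimensional subspace $M$ that contains $x$ and admits a continuous norm, with the following property. For every $y\in M\setminus\{0\}$ there are vectors $y_k$, with $y_k\in K_k$ for all large $k$, such that
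\begin{equation}\label{e-approx}
\lim_{k\to\infty}\ \max_{0\leq n\leq\nu(K_k,k)}p(T^ny-T^ny_k)=0\quad\text{for every seminorm } p.
\end{equation}
\end{theorem}

\begin{proof}
Take $(S_n)$ and $(q_i)$ from Lemma \ref{l-slow}. By enlarging the $q_i$ we may assume that they increase, that $q_i\geq p_i$ and that $q_1(x)>0$. Fix $\eps_k>0$ with $\prod_k(1+\eps_k)\leq2$.

Let $f_1=x$. Suppose that $f_1,\ldots,f_k\in L$ are linearly independent and that $q_1$ is a norm on their span $F_k$. Put
\[
K_k=\{u\in F_k:\tfrac1k\leq q_1(u)\leq k\},\qquad N_k=\max\{k,\nu(K_1,1),\ldots,\nu(K_k,k)\}.
\]
By (C2) there is a cofinite subspace $E_k$ such that
\begin{equation}\label{e-mazur}
q_i(u)\leq(1+\eps_k)q_i(u+v)\quad\text{for } u\in F_k,\ v\in E_k,\ i\leq k.
\end{equation}
By Lemma \ref{l-slow} and (C3) there is some $f_{k+1}\in L\cap E_k$ with
\begin{equation}\label{e-f}
p_i\big((T^n-S_n)f_{k+1}\big)<2^{-k}q_i(f_{k+1})\quad\text{for } i,n\leq N_k.
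\end{equation}
In particular $q_1(f_{k+1})>0$. Together with \eqref{e-mazur} this shows that $q_1(u+af_{k+1})=0$, $u\in F_k$, forces $u=0$ and $a=0$. So the construction can be continued.

Let $M$ be the closure of $F=\bigcup_kF_k$, and let $\pi_k:F\to F_k$ be the projection that annihilates $f_l$ for $l>k$. By \eqref{e-mazur},
\begin{equation}\label{e-proj}
q_i(\pi_ky)\leq2q_i(y)\quad\text{for } i\leq k.
\end{equation}
Since $q_1$ is a norm on the finite-dimensional space $F_k$, the map $\pi_k$ is continuous. It thus extends to $M$, where \eqref{e-proj} remains valid. As $\pi_ky\to y$ on $F$, \eqref{e-proj} gives $\pi_ky\to y$ for all $y\in M$. If $q_1(y)=0$, then $\pi_ky=0$ for all $k$ and so $y=0$. Hence $q_1$ is a norm on $M$.

Now let $y\in M\setminus\{0\}$ and $y_k=\pi_ky$. Since $q_1(y_k)\to q_1(y)>0$, we have $y_k\in K_k$ for large $k$. Let $i\leq k$ and $n\leq N_k$. For $l\geq k$ the vector $y_{l+1}-y_l$ is a multiple of $f_{l+1}$, and $q_i(y_{l+1}-y_l)\leq4q_i(y)$. Summing \eqref{e-f} over these vectors we find that
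\[
p_i\big(T^n(y-y_k)\big)\leq p_i\big(S_n(y-y_k)\big)+4q_i(y)\sum_{l\geq k}2^{-l}.
\]
By equicontinuity of $(S_n)$, the right-hand side tends to $0$ as $k\to\infty$, uniformly in $n$.
\end{proof}

\section{Hypercyclic subspaces and recurrent subspaces}\label{s-main}

In the proof of the Le\'on--M\"uller theorem for recurrence in \cite[Theorem 4.4]{BGLP}, compactness produces finitely many exponents that together serve every point of the unit circle. A similar argument applies to compact sets of hypercyclic vectors. Different vectors may then reach a given open set at different times, which is why weak mixing is not needed.

\begin{theorem}\label{t-main}
Let $X$ have a continuous norm, and let $T\in L(X)$ be hypercyclic. The following statements are equivalent:
\begin{itemize}
\item[\rm (a)] $T$ has a hypercyclic subspace;
\item[\rm (b)] $T$ has a recurrent subspace;
\item[\rm (c)] there are a closed infinite-dimensional subspace $M_0$ and a strictly increasing sequence $(n_k)$ such that $T^{n_k}y\to0$ for all $y\in M_0$;
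\item[\rm (d)] some closed infinite-dimensional subspace contains no escaping vector;
\item[\rm (e)] $T$ is not essentially expanding;
\item[\rm (f)] every hypercyclic vector for $T$ lies in a hypercyclic subspace.
\end{itemize}
The same holds on an arbitrary $X$ if the subspaces in {\rm (a)--(d)} and {\rm (f)} are required to admit a continuous norm.
\end{theorem}

\begin{proof}
The implications (f) $\Rightarrow$ (a) $\Rightarrow$ (b) $\Rightarrow$ (d) and (c) $\Rightarrow$ (d) are immediate, and (d) $\Rightarrow$ (e) is Lemma \ref{l-escape}.

(e) $\Rightarrow$ (f) and (c). Let $x$ be hypercyclic. Then $L=\{P(T)x:P\in\K[z]\}$ is a dense subspace whose non-zero vectors are hypercyclic. Let $(U_m)_{m\geq1}$ be a base of non-empty open sets of $X$.

Fix $K\in\mathcal K(L)$ and $k\geq1$. Some subsequence of $(T^nx)_n$ tends to $0$. The corresponding powers of $T$ tend to $0$ pointwise on $L$, hence uniformly on $K$. So there is some $n(K,k)\geq k$ with
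\begin{equation}\label{e-null}
p_k(T^{n(K,k)}u)<\tfrac1k\quad\text{for all } u\in K.
\end{equation}
Next, for each $m$ the open sets $T^{-n}(U_m)$, $n\geq0$, cover $K$. By compactness there is some $\nu(K,k)\geq n(K,k)$ such that
\begin{equation}\label{e-cover}
K\subset\bigcup_{n=0}^{\nu(K,k)}T^{-n}(U_m)\quad\text{for } m=1,\ldots,k.
\end{equation}
Let $M\ni x$ and $(K_k)$ be given by Theorem \ref{t-approx} for this function $\nu$.

Let $y\in M\setminus\{0\}$, and let $V$ be a non-empty open set. Choose $m$ and a $0$-neighbourhood $W$ with $U_m+W\subset V$. For large $k$, \eqref{e-cover} provides some $n\leq\nu(K_k,k)$ with $T^ny_k\in U_m$, while $T^ny-T^ny_k\in W$ by \eqref{e-approx}. Thus $T^ny\in V$, which proves (f).

Finally, put $n_k=n(K_k,k)$. By \eqref{e-null} and \eqref{e-approx} we have $T^{n_k}y\to0$ for all $y\in M$. Since $n_k\to\infty$, a subsequence gives (c).
\end{proof}

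The equivalence of (a) and (e) shows that Menet's non-existence criterion is also necessary, which answers the question in \cite[Remark 2.4]{Men14}. The equivalence of (a) and (b) was proved by L\'opez-Mart\'{\i}nez for weakly mixing Banach space operators, and he asked whether it holds for weakly mixing operators on Fr\'echet spaces \cite[Section 7.2]{Lop24}. That (c) implies (a) was known on Fr\'echet spaces when $T$ satisfies the Hypercyclicity Criterion along the same sequence $(n_k)$, see \cite{BMP04}, \cite{Pet06}.

\begin{remark}
On a complex Banach space the norm is generating. In view of \eqref{e-eigen}, condition (e) then says that, for some $|\lambda|\leq1$, the operator $T-\lambda I$ is not bounded below on any cofinite subspace. As $T-\lambda I$ has dense range, this means that it is not Fredholm. In that setting the equivalence of (a), (e) and (f) is thus the theorem of Barbosa \cite{Bar26}, and we claim no novelty there.
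\end{remark}

Condition (e) is often easy to test.

\begin{example}
Let $1\leq s<\infty$, let $0<a_{j,k}\leq a_{j+1,k}$, and let $X$ be the K\"othe space with norms $\|y\|_j=(\sum_k|a_{j,k}y_k|^s)^{1/s}$. Let $B_w(y_k)_k=(w_{k+1}y_{k+1})_k$ be a hypercyclic weighted shift on $X$. The inequality $\|B_w^ny\|_J\geq j\|y\|_j$ holds on a cofinite subspace exactly when it holds for all but finitely many unit vectors, since otherwise it fails at every non-zero vector of an infinite-dimensional subspace. Hence $B_w$ has no hypercyclic subspace if and only if there is some $J$ such that, for every $j$, there is some $n$ with
\[
|w_{k+1}\cdots w_{k+n}|\,a_{J,k}\geq j\,a_{j,k+n}\quad\text{for all large } k.
\]
For certain K\"othe spaces a characterization was obtained in \cite{Men14}.
\end{example}

We can also answer, on spaces with a continuous norm, the question in \cite{Men15a} whether a weakly mixing operator with a hypercyclic subspace has hereditarily hypercyclic subspaces.

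\begin{corollary}
Let $X$ have a continuous norm, and let $T$ be weakly mixing with a hypercyclic subspace. Then there is a strictly increasing sequence $(n_k)$ such that, for each of its subsequences $(m_k)$, there is a closed infinite-dimensional subspace in which every $y\neq0$ has $\{T^{m_k}y:k\geq1\}$ dense in $X$.
\end{corollary}

\begin{proof}
By the B\`es--Peris theorem, see \cite[Theorem 3.15]{GrPe11}, $T$ satisfies the Hypercyclicity Criterion along some sequence $(l_k)$. In particular, $L=\{y:T^{l_k}y\to0\}$ is dense. Let $\nu(K,k)\geq k$ be a term of $(l_k)$ with $p_k\circ T^{\nu(K,k)}<1/k$ on $K$. As $T$ is not essentially expanding, Theorem \ref{t-approx} yields a subsequence $(n_k)$ of $(l_k)$ and a closed infinite-dimensional subspace on which $T^{n_k}\to0$ pointwise. This property and the Hypercyclicity Criterion hold along every subsequence $(m_k)$. By \cite[Theorem 1.10]{Men14}, the two together imply the assertion for $(m_k)$.
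\end{proof}

\section{Spaces without a continuous norm}\label{s-nonorm}

On $\omega=\K^\N$ every operator is essentially expanding, and yet hypercyclic subspaces exist, see B\`es and Conejero \cite{BeCo06} and Menet \cite{Men13}. They are built from orbits that vanish exactly in each seminorm. We will show that nothing else can happen. Let
\[
X_0=\{y\in X:\text{for every seminorm } q,\ q(T^ny)=0\text{ for all large } n\}.
\]
This is a subspace, and $y\in X_0$ if and only if $Ty\in X_0$.

A Fr\'echet space $W$ is called \textit{minimal} if each of its seminorms vanishes on a cofinite subspace or, equivalently, if it is finite-dimensional or isomorphic to $\omega$. In that case every linear form on the dual $W'$ is the evaluation at a point of $W$, and every operator from $W$ into a Fr\'echet space has closed range; see \cite[Section 2.6]{PeBo87}.

\begin{lemma}\label{l-closed}
Let $A:X\to Y$ be an operator into a Fr\'echet space. Suppose that for each $j$ there are a seminorm $r_j$ on $Y$ and a cofinite subspace $E_j$ with $p_j\leq r_j\circ A$ on $E_j$. Then $A$ has closed range.
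\end{lemma}

\begin{proof}
Let $\Phi$ be the canonical map from $X$ to the minimal space $\Omega=\prod_jX/E_j$. Suppose that $Ay_l\to0$ and $\Phi y_l\to0$. For fixed $j$ there are $v_l\to0$ with $y_l-v_l\in E_j$, and then $p_j(y_l-v_l)\leq r_j(Ay_l-Av_l)\to0$. Thus $y_l\to0$. It follows that $(A,\Phi)$ is an isomorphism onto a closed subspace $G$ of $Y\times\Omega$. The natural map $\Omega\to(Y\times\Omega)/G$ has closed range, so $G+(\{0\}\times\Omega)=A(X)\times\Omega$ is closed.
\end{proof}

The next lemma allows us to cut off an orbit once it has vanished in $p$ for sufficiently many consecutive steps.

\begin{lemma}\label{l-cut}
Let $T$ be essentially expanding with dense range, and let $p$ be as in Definition \ref{d-exp}. Put $H_k=\ker p^{[k]}$. Then there is some $k_0$ such that
\[
H_{k_0}\subset T^m(H_{k_0+m})+X_0\quad\text{for all } m\geq0.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the completion of the normed space $X/\ker p$, and let $[y]\in Y$ be the class of $y$. By Lemma \ref{l-closed}, both $T$ and
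\[
\Psi:X\to Y^{\N_0},\qquad\Psi y=([T^ny])_{n\geq0},
\]
have closed range. In particular, $T$ is surjective.

Let $D_k=\{[y]:Ty\in H_k\}$. There are $n\geq1$ and a cofinite $E$ with $p\leq p\circ T^n$ on $E$. If $k\geq n$, then $[y]=0$ for all $y\in E\cap T^{-1}(H_k)$, so $D_k$ is finite-dimensional. Since the $D_k$ decrease, there is some $k_0$ such that $D_k=D_{k_0}=:D$ for $k\geq k_0$. For $d\in D$ the sequence $(d,0,0,\ldots)$ then lies in $\overline{\Psi(X)}=\Psi(X)$. Hence $D=\{[w]:w\in W\}$, where
\[
W=\{w\in X:p(T^nw)=0\text{ for all } n\geq1\}.
\]
This is a closed subspace with $T(W)\subset W\cap\ker p$, and it is minimal by Definition \ref{d-exp}.

We claim that even
\begin{equation}\label{e-D}
D=\{[w]:w\in W\cap X_0\}.
\end{equation}
Otherwise there is a non-zero $\phi\in W'$ that vanishes on $W\cap X_0$ and on $W\cap\ker p$. Regard $W'$ as a $\K[z]$-module via $z\psi=\psi\circ T|_W$, so that $z\phi=0$. By Zorn's lemma there is a submodule $G$ that is maximal among those not containing $\phi$.

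Let $\psi\in W'$, and suppose that $z^a\psi\notin G$ for all $a\geq0$. By maximality, $\phi\in G+P\psi$ for some polynomial $P\neq0$, and so $zP\psi\in G$. Write $zP=z^aQ$ with $Q(0)\neq0$. By maximality again, $\phi\in G+P_1z^a\psi$ for some polynomial $P_1$. Multiplication by $Q$ gives $Q(0)\phi\in G$, which is false. Thus every $\psi\in W'$ satisfies $z^a\psi\in G$ for all large $a$.

Since $W$ is minimal, there is some $w\in W$ with $\phi(w)=1$ at which all elements of $G$ vanish. For each $\psi\in W'$ we then have $\psi(T^aw)=0$ for large $a$. As each seminorm vanishes on a cofinite subspace of $W$, we get $w\in X_0$. This contradicts $\phi(w)=1$ and proves \eqref{e-D}.

Now let $k\geq k_0$ and $v\in H_k$. Write $v=Ty$. By \eqref{e-D} there is some $w\in W\cap X_0$ with $[w]=[y]$. Then $y-w\in H_{k+1}$ and $v=T(y-w)+Tw$. Hence $H_k\subset T(H_{k+1})+X_0$, and the lemma follows by iteration.
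\end{proof}

\begin{lemma}\label{l-return}
Let $M$ be a closed subspace that admits no continuous norm and contains no escaping vector, and let $r$ be a seminorm. Then there is a non-zero $y\in M\cap\ker r$ such that $r(T^ny)=0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose not, and put $n_0=0$. We can then choose recursively $y_l\in M\setminus\{0\}$ and $n_l>n_{l-1}$, $l\geq1$, such that
\[
p_l(y_l)=r^{[n_{l-1}]}(y_l)=0\quad\text{and}\quad r(T^ny_l)>0\text{ for all } n\geq n_l.
\]
Next choose scalars $a_l$ successively so large that $s_l=a_1y_1+\ldots+a_ly_l$ satisfies $r(T^ns_l)\geq l$ for all $n<n_{l+1}$ with $r(T^ny_l)>0$. Since $p_l(y_l)=0$, the series $y=\sum_la_ly_l$ converges in $M$.

Let $n_l\leq n<n_{l+1}$, $l\geq 1$. Then $r(T^ny)=r(T^ns_{l+1})$. This is at least $l+1$ if $r(T^ny_{l+1})>0$, and it equals $r(T^ns_l)\geq l$ otherwise. So $y$ is escaping, a contradiction.
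\end{proof}

We arrive at the general characterization. The sufficiency of condition (ii) follows the pattern of the constructions in \cite{BeCo06} and \cite{Men13}.

\begin{theorem}\label{t-general}
An operator $T\in L(X)$ has a hypercyclic subspace if and only if it is hypercyclic and at least one of the following holds:
\begin{itemize}
\item[\rm (i)] $T$ is not essentially expanding;
\item[\rm (ii)] for every seminorm $p$, the set $\bigcup_{n\geq0}T^n(X_0\cap\ker p)$ is dense in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ be a hypercyclic subspace, and suppose that (i) fails. By Lemma \ref{l-escape}, $M$ admits no continuous norm. Let $p$ be a seminorm and $V$ a neighbourhood of a point $v\in X$. After enlarging $p$ we may assume that it is as in Definition \ref{d-exp} and that $V\supset\{u:p(u-v)<1\}$. Take $k_0$ from Lemma \ref{l-cut}. By Lemma \ref{l-return} there is a non-zero $y\in M\cap H_{k_0}$ with $T^my\in H_{k_0}$ for infinitely many $m$.

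Since $y$ is hypercyclic, $p(T^ny-v)<1$ for some $n$. Choose $m\geq n$ with $T^my\in H_{k_0}$. Lemma \ref{l-cut} gives some $u\in H_{k_0+m}$ with $T^m(y-u)\in X_0$. Then $y-u\in X_0\cap\ker p$, and $T^n(y-u)\in V$ because $p(T^nu)=0$. So (ii) holds.

Conversely, let $T$ be hypercyclic. If (i) holds we apply the last part of Theorem \ref{t-main}. Suppose that (ii) holds. As $T$ has dense range, the union in (ii) stays dense when it is restricted to $n\geq m$, for any $m$. Choose $v_s\in X$ and $j_s\in\N$, $s\geq1$, such that $\{v_s:j_s=j\}$ is dense for every $j$. We can find recursively integers $m_1\leq n_1<m_2\leq n_2<\ldots$ and vectors $y_s\in X_0$ such that
\begin{gather*}
p_s(T^ny_t)=0\quad\text{for } t<s,\ n\geq m_s,\\
p_s^{[m_s]}(y_s)=0,\qquad p_s(T^{n_s}y_s-v_s)<\tfrac1s.
\end{gather*}
Then $Ja=\sum_sa_{j_s}y_s$ defines an operator $J:\omega\to X$, and
\[
p_s(T^{n_s}Ja-a_{j_s}v_s)\leq|a_{j_s}|/s\quad\text{for all } s.
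\]
So $Ja$ is hypercyclic whenever $a\neq0$. In particular $J$ is injective, and its range is closed because $\omega$ is minimal.
\end{proof}

For instance, the backward shift $B$ on $\omega$ satisfies (ii), while the mixing operator $2B\times B$ on $\ell^2\times\omega$ satisfies neither (i) nor (ii).

\section{$\mathcal F$-hypercyclic subspaces}\label{s-freq}

In this section $X$ is a Banach space. We write $N(x,U)=\{n\geq0:T^nx\in U\}$. Let $\mathcal F$ be a family of infinite subsets of $\N_0$ that is stable under taking supersets and under removing finite sets. A vector $x$ is $\mathcal F$-hypercyclic if $N(x,U)\in\mathcal F$ for all non-empty open sets $U$. An $\mathcal F$-hypercyclic subspace is a closed infinite-dimensional subspace whose non-zero vectors are $\mathcal F$-hypercyclic. The sets of positive lower density and of positive upper density give frequent and upper frequent hypercyclicity, respectively.

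As in \cite[Theorem 2.12]{BGLP}, we exploit that adding an orbit which tends to zero does not destroy return sets. The idea of moving a whole subspace by a small operator goes back to Chan \cite{Cha99}.

\begin{theorem}\label{t-F}
Let $x\in X$ and $B\subset\N_0$ be such that $N(x,U)\cap B\in\mathcal F$ for all non-empty open sets $U$. Suppose that there is a closed infinite-dimensional subspace $M_0$ such that $T^ny\to0$ as $n\to\infty$, $n\in B$, for all $y\in M_0$. Then $T$ has an $\mathcal F$-hypercyclic subspace.
\end{theorem}

\begin{proof}
Let $(\phi_j)_{j\geq0}$ be functionals of norm one that separate the points of $X$. For $y\in M_0$ consider the entire function
\[
g_y(z)=\frac{1}{2\|x\|e^{\|T\|}}\sum_{j\geq0}\phi_j(y)\frac{z^j}{j!},
\]
and put $Jy=y+g_y(T)x$. The map $J$ is linear and $\|Jy-y\|\leq\frac12\|y\|$. Hence $J(M_0)$ is closed and infinite-dimensional.

Let $y\neq0$. Then $g_y\neq0$, so $g_y=Ph$ with a non-zero polynomial $P$ and an entire function $h$ without zeros in $\{|z|\leq\|T\|\}$, both with coefficients in $\K$. The Taylor series of $1/h$ provides an inverse of $h(T)$, and $P(T)$ has dense range because $T$ is hypercyclic. Thus $g_y(T)$ has dense range.

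Given a non-empty open set $V$, choose a non-empty open set $V_0$ and a $0$-neighbourhood $W$ with $V_0+W\subset V$. The open set $U=g_y(T)^{-1}(V_0)$ is non-empty. For all large $n\in N(x,U)\cap B$ we have $T^nJy=g_y(T)T^nx+T^ny\in V$. So $N(Jy,V)\in\mathcal F$.
\end{proof}

Taking $B=\N_0$ removes, for Banach spaces, the Frequent Hypercyclicity Criterion from a theorem of Bonilla and Grosse-Erdmann \cite{BG12}.

\begin{corollary}
If $T$ is frequently hypercyclic and $T^n\to0$ pointwise on some closed infinite-dimensional subspace, then $T$ has a frequently hypercyclic subspace.
\end{corollary}

A frequently hypercyclic operator with a hypercyclic subspace need not have a frequently hypercyclic subspace \cite{Men15b}. For upper densities, B\`es and Menet \cite{BeMe15} obtained positive results under the Frequent Hypercyclicity Criterion, and in particular for weighted shifts on $\ell^p$. It turns out that no additional hypothesis is needed.

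\begin{theorem}\label{t-upper}
For an operator $T$ on a Banach space, the following statements are equivalent:
\begin{itemize}
\item[\rm (a)] $T$ has an upper frequently hypercyclic subspace;
\item[\rm (b)] $T$ is upper frequently hypercyclic and has a hypercyclic subspace;
\item[\rm (c)] $T$ is upper frequently hypercyclic and has a recurrent subspace.
\end{itemize}
\end{theorem}

\begin{proof}
We have to show that (c) implies (a). By Lemma \ref{l-escape}, $T$ is not essentially expanding. Let $x$ be upper frequently hypercyclic, let $(U_m)_{m\geq1}$ be a base of open balls, and let $\delta_m>0$ be the upper density of $A_m=N(x,U_m)$. Write $d_N(A)=\mathrm{card}(A\cap[0,N])/(N+1)$. As in \cite{GrMa14} we pass to invariant means: let $\mu_m(A)$ be the limit of $d_N(A)$ along a free ultrafilter for which $\mu_m(A_m)=\delta_m$. Then $\mu_m$ is finitely additive and translation invariant.

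Put $G_t=\{n:\|T^nx\|\leq t\}$. Since $\mu_m(G_t)$ is non-decreasing and bounded in $t$,
\[
\eta_m(t):=\sup_{t'\geq t}\mu_m(G_{t'}\setminus G_t)\to0\quad\text{as } t\to\infty.
\]
For every $l\geq0$ the set $A_m+l$ lies in some $G_{t'}$. Therefore
\begin{equation}\label{e-mean}
\mu_m\{n\in A_m:\|T^{n+l}x\|>t\}\leq\eta_m(t)\quad\text{for all } l\geq0.
\end{equation}

For $m,k\geq1$ let $\mathcal O_{m,k}$ be the set of all $(v_j)_j\in X^\N$ such that, for some $N\geq k$,
\[
d_N\big\{n\in A_m:\max_{j\leq k}\|T^nv_j\|<\tfrac1k\big\}>\tfrac{\delta_m}{2}.
\]
This set is open. Choose $t>0$ with $k\eta_m(t)<\delta_m/2$. By \eqref{e-mean}, $\mathcal O_{m,k}$ contains every sequence whose first $k$ terms belong to the dense set $\{(2kt)^{-1}T^lx:l\geq0\}$. So it is dense. The sequences that are dense in $X$ also form a residual subset of $X^\N$. By Baire's theorem, one of them, say $(v_j)_j$, lies in every $\mathcal O_{m,k}$. Let $L$ be its span.

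Let $K\in\mathcal K(L)$ and $k\geq1$. For some integer $C\geq1$, each element of $K$ has the form $\sum_{j\leq C}a_jv_j$ with $\sum_j|a_j|\leq C$. Using the sets $\mathcal O_{m,Ck}$, $m\leq k$, we obtain a finite set $B(K,k)\subset\N_0$ such that
\begin{itemize}
\item[--] $\|T^nu\|\leq1/k$ for all $u\in K$ and $n\in B(K,k)$;
\item[--] for each $m\leq k$ there is some $N\geq k$ with $d_N(A_m\cap B(K,k))>\delta_m/2$.
\end{itemize}
Apply Theorem \ref{t-approx} with $\nu(K,k)=\max B(K,k)$ and any non-zero vector of $L$. This yields $M$ and $(K_k)$, and we put $B=\bigcup_kB(K_k,k)$. Each set $A_m\cap B$ has upper density at least $\delta_m/2$. For $y\in M$ we have $\max_{n\in B(K_k,k)}\|T^ny\|\to0$ by \eqref{e-approx}. As the sets $B(K_k,k)$ are finite, it follows that $T^ny\to0$ along $B$. Theorem \ref{t-F} now gives (a).
\end{proof}

Both proofs in this section depend on the norm, the first through the functional calculus and the second through the boundedness of the sets $U_m$.

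\begin{question}\label{q-upper}
Does Theorem \ref{t-upper} hold on every Fr\'echet space with a continuous norm?
\end{question}

\end{document}
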